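\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,chngcntr}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\renewcommand{\thesection}{\Alph{section}}
\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\OX}{\mathscr{O}_X}
\newcommand{\DX}{\mathscr{D}_X}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\dt}{\partial_t}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[The $V$-filtration formula for weighted Hodge ideals]
{A short proof of the $V$-filtration formula for weighted Hodge ideals}
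\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Olano's formula for the weighted Hodge ideals of a
reduced divisor. Modulo regular functions, the map appearing in the formula is
a composition of three canonical morphisms of mixed Hodge modules. The formula
expresses the strictness of this composition on the kernel of a power of the
logarithm of the monodromy. The formula of Musta\c{t}\u{a} and Popa for the
usual Hodge ideals is not used, and is recovered as a special case.
\end{abstract}

\maketitle

\section{Introduction}

In this note, we deduce Theorem~A of Olano's paper \cite{Ola23} directly from
the basic properties of nearby and vanishing cycles of mixed Hodge modules.

Consider a reduced effective divisor $D$ on a smooth $n$-dimensional complex
variety $X$. Saito's theory equips the left $\DX$-module $\OX(*D)$ with a Hodge
filtration $F$ and a weight filtration $W$. The \emph{weighted Hodge ideals} of
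\cite{Ola22,Ola23} record both filtrations through the equality
\[
F_pW_{n+l}\OX(*D)=I_p^{W_l}(D)\otimes\OX((p+1)D),\qquad p,l\geq 0.
\]
For large $l$ they are the Hodge ideals $I_p(D)$ of Musta\c{t}\u{a} and Popa
\cite{MP19}.

\medskip
\noindent\textbf{The formula.}
Suppose that $D$ has an equation $f$, and let $i:X\to X\times\mathbb{A}^1$ be
the graph of $f$. Write $V$ for the Kashiwara--Malgrange filtration of
$i_+\OX=\bigoplus_{j\geq0}\OX\dt^j\delta$, where $t$ is the coordinate on
$\mathbb{A}^1$.

\begin{introtheorem}[Olano]\label{main}
If the reduced divisor $D$ has equation $f\in\OX(X)$, then for all $p,l\geq0$,
\[
I_p^{W_l}(D)=\Bigg\{\sum_{j=0}^p j!\,f^{p-j}v_j\ :\
v=\sum_{j=0}^p v_j\dt^j\delta\in V^1i_+\OX,\ \
(t\dt)^lv\in V^{>1}i_+\OX\Bigg\}.
\]
\end{introtheorem}

The coefficient $j!$ is written $Q_j(1)$ in \cite{Ola23}. Up to the factor
$f^{p+1}$, the sum $\sum j!\,f^{p-j}v_j$ is the coefficient of $\delta$ in
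$t^{-1}v$. This exhibits the induced map
\[
\bar\tau:\gr_V^1i_+\OX\longrightarrow\OX(*D)/\OX
\]
as the inverse of $\Var$, followed by the morphism that the quotient map induces
on vanishing cycles. We restrict $\bar\tau$ to the mixed Hodge module
$\ker (t\dt)^l$ and compute the image, with no reference to $F$. One application
of strictness then gives the formula for every $p$.

\medskip
\noindent\textbf{Comparison with earlier proofs.}
Beyond the foundations of Saito's theory, the proof in \cite{Ola23} has four
ingredients:
\begin{enumerate}[label=(\roman*)]
\item the description of $I_p(D)$ by Musta\c{t}\u{a} and Popa
\cite[Theorem~A$'$]{MP20a};
\item the determination of $\ker\bar\tau$, and the presentation of local
cohomology as the cokernel of $\Var$ \cite[Corollary~2.24]{Sai90}, which
together identify $\bar\tau$ with a morphism of mixed Hodge modules up to a
$\DX$-linear automorphism of the target;
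\item a lemma showing that all such automorphisms preserve $F$ and $W$;
\item the closed formula for a monodromy filtration in terms of kernels and
images.
\end{enumerate}
The proof below does not need (i), (ii) or (iii), and it replaces (iv) by a few
lines using only the definition of the monodromy filtration.

Several generalizations of Theorem~\ref{main} are known. Dakin
\cite[Theorem~1.6]{Dak25} treats the twisted modules $\OX(*D)f^{-\alpha}$, using
exact triangles and duality for complex mixed Hodge modules. Davis and Yang
realize the $V$-filtration by pro-mixed Hodge modules, and they point out that a
weighted formula follows from the resulting exact sequences
\cite[Corollary~1.2]{DY25}. L\H{o}rincz and Yang \cite[\S4.2]{LY26} describe the
weight filtration for localizations of simple holonomic modules, and
\cite{LP26} uses these descriptions for computations. None of these results is
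used here, and we consider only the statement above.

\medskip
\noindent\textbf{Sources of the argument.}
The plan of comparing $\gr^1_Vi_+\OX$ with $\OX(*D)/\OX$ is the one in
\cite{Ola23}, and the map $\tau$ below is taken from \cite[\S5]{MP20b}. The
passage from the first module to the second through $t^{-1}$ and $\gr_V^0$
occurs in Saito's paper \cite[\S2]{Sai09}; it rests on
\cite[Lemme~3.2.6]{Sai88}, of which Lemma~\ref{supported} is a variant. Reading
off a Hodge filtration from the coefficient of $\delta$ is also a known device;
compare \cite[\S2.4]{JKSY22}, \cite[Proposition~3.1]{Zha18} and \cite{Dak25}.
The inclusions \eqref{sandwich} are standard (see \cite[Remark~2.3]{SZ85}) and
play the same role in \cite{Ola23}. The contribution of this note is to combine
these observations so that the Hodge filtration and the weight filtration are
obtained together, from a single morphism.

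\section{Preliminaries}

All $\mathscr{D}$-modules are left modules, and computations with elements take
place in stalks. We use the same symbol for a mixed Hodge module and its
underlying $\DX$-module.

\subsection{The graph embedding}
For a mixed Hodge module $\cM$ on $X$, we have
$i_+\cM=\bigoplus_{j\geq0}\cM\dt^j\delta$, with
\begin{equation}\label{taction}
t\cdot m\dt^j\delta=fm\,\dt^j\delta-jm\,\dt^{j-1}\delta .
\end{equation}
We put $F_pi_+\cM=\bigoplus_j(F_{p-j}\cM)\dt^j\delta$; this is denoted $F_{p+1}$
in \cite{Ola23}. Subsheaves and quotients carry the induced filtrations. The
\emph{constant term}
\[
c:i_+\cM\to\cM,\qquad \sum_j m_j\dt^j\delta\mapsto m_0,
\]
is a $\DX$-linear surjection, functorial in $\cM$, with kernel $\dt(i_+\cM)$.

The $V$-filtration of $i_+\cM$ is decreasing, exhaustive and discretely indexed
by $\QQ$, with $\dt t-\alpha$ nilpotent on $\gr_V^\alpha$. We use the following
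standard facts (see \cite[\S3.1]{Sai88} or \cite{CDM24}).
\begin{enumerate}[label=(V\arabic*)]
\item\label{Vinv} If $t$ acts bijectively on $i_+\cM$, then
$tV^\alpha=V^{\alpha+1}$ for all $\alpha$.
\item\label{Vsupp} If $\cM$ is supported on $D$, then
$i_+\cM=\bigoplus_{j\geq0}\dt^j(\ker t)$ by Kashiwara's equivalence, and
$V^0=\ker t$, $V^{>0}=0$.
\item\label{Vpos} We have $\OX\delta\subseteq V^{>0}i_+\OX$, since the roots of
the Bernstein--Sato polynomial of $f$ are negative \cite{Kas76}.
\end{enumerate}

\subsection{Mixed Hodge modules}
Set
\[
\phi(\cM)=\gr_V^0i_+\cM,\qquad \psi(\cM)=\gr_V^1i_+\cM .
\]
The next statements belong to the definition and first properties of mixed Hodge
modules \cite[\S\S3.2, 5.1]{Sai88}, \cite[\S2]{Sai90}; see also \cite{Sch14}.
\begin{enumerate}[label=(H\arabic*)]
\item\label{Hstrict} Mixed Hodge modules form an abelian category, with an exact
faithful functor to $\DX$-modules. Every morphism $u:\cM\to\cM'$ is strict:
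$u(F_p\cM)=u(\cM)\cap F_p\cM'$, and likewise for $W$.
\item\label{Hgen} The map
$\dt:F_{p-1}\gr_V^{\alpha+1}i_+\cM\to F_p\gr_V^{\alpha}i_+\cM$ is surjective for
$\alpha<0$. By iteration, $F_pi_+\cM\subseteq F_pV^0i_+\cM+\dt(i_+\cM)$.
\item\label{Hfun} With the filtrations $F$ above, $\phi$ and $\psi$ underlie
exact functors on mixed Hodge modules, namely $\phi_{f,1}$ and $\psi_{f,1}(-1)$.
The maps $\Var=t:\phi(\cM)\to\psi(\cM)$ and $N=t\dt:\psi(\cM)\to\psi(\cM)(-1)$
are morphisms of mixed Hodge modules.
\item\label{Hphi} The filtration $W$ on $\phi(\cM)$ is the monodromy filtration
of $\dt t$ relative to $\phi(W_\bullet\cM)$. In particular,
$W_k\phi(\cM)=\phi(W_k\cM)$ if $\dt t$ vanishes on $\phi(\cM)$.
\item\label{Hpsi} If $\cM$ is pure of weight $n$, then $W$ on $\psi(\cM)$ is the
monodromy filtration of $N$, centered at $n+1$ because of the Tate twist. That
is, $W$ is finite, $NW_k\subseteq W_{k-2}$, and
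$N^k:\gr^W_{n+1+k}\to\gr^W_{n+1-k}$ is an isomorphism for all $k\geq0$.
\end{enumerate}
Finally, $\OX$ is pure of weight $n$, with $F_{-1}\OX=0$ and $F_0\OX=\OX$. The
module $\OX(*D)$ underlies the direct image of $\QQ^H_{X\smallsetminus D}[n]$,
and $\OX\hookrightarrow\OX(*D)$ is a morphism of mixed Hodge modules. We denote
its cokernel by $\cH$.

\section{Characterization by the $V$-filtration}

\subsection{From nearby cycles to local cohomology}
By \eqref{taction}, the action of $t$ on $i_+\OX(*D)$ is triangular with $f$ on
the diagonal, hence bijective. Define
\[
\tau=c\circ t^{-1}:i_+\OX(*D)\to\OX(*D).
\]
Applying $\tau$ to \eqref{taction} gives $f\tau(m\delta)=m$, and
$f\tau(m\dt^j\delta)=j\tau(m\dt^{j-1}\delta)$ for $j\geq1$. Therefore
\begin{equation}\label{tau}
\tau\Big(\sum_j v_j\dt^j\delta\Big)=\sum_j \frac{j!\,v_j}{f^{j+1}}.
\end{equation}
Since $\cH$ is supported on $D$, we have $\psi(\cH)=0$ and
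$\phi(\cH)=V^0i_+\cH=\ker t$ by \ref{Vsupp}.

\begin{lemma}\label{supported}
The map $c:\phi(\cH)\to\cH$ is an isomorphism which identifies the Hodge
filtrations and the weight filtrations of the two sides.
\end{lemma}

\begin{proof}
By \ref{Vsupp}, $\ker t$ is a complement to $\ker c=\dt(i_+\cH)$, so the map is
bijective. By \ref{Hgen}, $c(F_p\phi(\cH))=c(F_pi_+\cH)=F_p\cH$. As $\dt t$
vanishes on $\ker t$, we have $W_k\phi(\cH)=\phi(W_k\cH)$ by \ref{Hphi}. The
first sentence, applied to $W_k\cH$, shows that $c$ maps this onto $W_k\cH$.
\end{proof}

Only the filtrations $F$ and $W$ on $\cH$ matter in what follows, so we identify
$\cH$ with the mixed Hodge module $\phi(\cH)$ by means of $c$. We write
$\ker N^l$ for the kernel of $N^l$ on $\psi(\OX)$. It is a mixed Hodge submodule
by \ref{Hfun}.

\begin{proposition}\label{image}
The map $\tau$ induces a morphism of mixed Hodge modules
$\bar\tau:\psi(\OX)\to\cH$, and $\bar\tau(\ker N^l)=W_{n+l}\cH$ for all
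$l\geq0$.
\end{proposition}

\begin{proof}
By \ref{Vinv}, the morphism $\Var=t$ is an isomorphism for $\OX(*D)$. Let
$\bar\tau$ be the composition of morphisms of mixed Hodge modules
\[
\psi(\OX)\longrightarrow\psi(\OX(*D))\xrightarrow{\ t^{-1}\ }
\phi(\OX(*D))\longrightarrow\phi(\cH)=\cH .
\]
It sends the class of $v\in V^1i_+\OX$ to the class of $c(t^{-1}v)=\tau(v)$. It
is surjective because $\psi$ and $\phi$ are exact and $\psi(\cH)=0$. Hence
$\bar\tau(W_{n+l}\psi(\OX))=W_{n+l}\cH$ by \ref{Hstrict}. Also
$\bar\tau\circ N=0$, since $\tau(t\dt v)=c(\dt v)=0$. It therefore suffices to
show that
\begin{equation}\label{sandwich}
\ker N^l\ \subseteq\ W_{n+l}\psi(\OX)\ \subseteq\ \ker N^l+\im N .
\end{equation}

We use \ref{Hpsi}. For $k\geq l$, the map $N^l$ is injective on $\gr^W_{n+1+k}$,
which gives the first inclusion. For $k\geq l+1$, we have
$W_{n+1-k}\subseteq\im N^{l+1}+W_{n-k}$, and so $W_{n-l}\subseteq\im N^{l+1}$.
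If now $x\in W_{n+l}$, then $N^lx\in W_{n-l}$, so $N^lx=N^{l+1}y$ for some $y$.
Thus $x-Ny\in\ker N^l$, which gives the second inclusion.
\end{proof}

\subsection{Weighted Hodge ideals}
Let $K_l\subseteq V^1i_+\OX$ be the preimage of $\ker N^l$. The elements $v$ in
Theorem~\ref{main} are exactly those of $F_pK_l$.

\begin{proof}[Proof of Theorem~\ref{main}]
After division by $f^{p+1}$, formula \eqref{tau} turns the statement into
\begin{equation}\label{goal}
F_pW_{n+l}\OX(*D)=\tau(F_pK_l).
\end{equation}
The left side contains $\OX=F_0W_n\OX$. So does the right side: for $g\in\OX$,
the element $fg\delta=t(g\delta)$ lies in $F_0V^{>1}i_+\OX\subseteq F_pK_l$ by
\ref{Vpos}, and $\tau(fg\delta)=g$. It is thus enough to compare the images of
the two sides in $\cH$.

The image of the left side is $F_pW_{n+l}\cH$, by \ref{Hstrict} applied to the
surjection $W_{n+l}\OX(*D)\to W_{n+l}\cH$. Every element of $F_p\ker N^l$ lifts
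to $F_pV^1i_+\OX$, and any such lift lies in $K_l$. So the image of the right
side is $\bar\tau(F_p\ker N^l)$. By Proposition~\ref{image}, the map
$\bar\tau:\ker N^l\to W_{n+l}\cH$ is a surjective morphism of mixed Hodge
modules. Its strictness gives $\bar\tau(F_p\ker N^l)=F_pW_{n+l}\cH$, as required.
\end{proof}

\begin{remark}
In the proof of \eqref{sandwich}, replacing $x$ by $x-Ny$ could raise the Hodge
level. For this reason, \eqref{sandwich} alone does not allow one to pass from
$F_pW_{n+l}\psi(\OX)$ to $F_p\ker N^l$. Restricting $\bar\tau$ to $\ker N^l$
before taking $F_p$ makes any control on $y$ unnecessary.
\end{remark}

\begin{remark}
For large $l$, the identity \eqref{goal} reads
$F_p\OX(*D)=\tau(F_pV^1i_+\OX)$. This is the case of reduced divisors in
\cite[Theorem~A$'$]{MP20a}. Together with \eqref{tau}, it also recovers Saito's
inclusion $F_p\OX(*D)\subseteq\OX((p+1)D)$ \cite[Proposition~0.9]{Sai93}, on
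which the definition of the ideals is based. Neither result was used in proving
\eqref{goal}.
\end{remark}

\begin{thebibliography}{JKSY22}

\bibitem[CDM24]{CDM24}
Q.~Chen, B.~Dirks and M.~Musta\c{t}\u{a},
\emph{An introduction to $V$-filtrations}, arXiv:2402.07816.

\bibitem[Dak25]{Dak25}
H.~Dakin, \emph{Weight filtration and generating level}, arXiv:2503.14216.

\bibitem[DY25]{DY25}
D.~Davis and R.~Yang,
\emph{On the Hodge and $V$-filtrations of mixed Hodge modules},
arXiv:2503.16619.

\bibitem[JKSY22]{JKSY22}
S.-J.~Jung, I.-K.~Kim, M.~Saito and Y.~Yoon,
\emph{Hodge ideals and spectrum of isolated hypersurface singularities},
Ann. Inst. Fourier \textbf{72} (2022); arXiv:1904.02453.

\bibitem[Kas76]{Kas76}
M.~Kashiwara, \emph{$B$-functions and holonomic systems},
Invent. Math. \textbf{38} (1976), 33--53.

\bibitem[LP26]{LP26}
A.~C.~L\H{o}rincz and M.~Perlman,
\emph{Calculating Hodge and weight filtrations on localizations},
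arXiv:2609.36180.

\bibitem[LY26]{LY26}
A.~C.~L\H{o}rincz and R.~Yang,
\emph{Filtrations on $D$-modules and multiplicities of roots of Bernstein--Sato
polynomials}, arXiv:2609.05215.

\bibitem[MP19]{MP19}
M.~Musta\c{t}\u{a} and M.~Popa, \emph{Hodge ideals},
Mem. Amer. Math. Soc. \textbf{262} (2019), no.~1268.

\bibitem[MP20a]{MP20a}
M.~Musta\c{t}\u{a} and M.~Popa,
\emph{Hodge ideals for $\QQ$-divisors, $V$-filtration, and minimal exponent},
Forum Math. Sigma \textbf{8} (2020); arXiv:1807.01935.

\bibitem[MP20b]{MP20b}
M.~Musta\c{t}\u{a} and M.~Popa,
\emph{Hodge filtration, minimal exponent, and local vanishing},
Invent. Math. \textbf{220} (2020), 453--478.

\bibitem[Ola22]{Ola22}
S.~Olano, \emph{Weighted multiplier ideals of reduced divisors},
Math. Ann. \textbf{384} (2022); arXiv:2009.14305.

\bibitem[Ola23]{Ola23}
S.~Olano, \emph{Weighted Hodge ideals of reduced divisors},
Forum Math. Sigma \textbf{11} (2023); arXiv:2208.03271.

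\bibitem[Sai88]{Sai88}
M.~Saito, \emph{Modules de Hodge polarisables},
Publ. Res. Inst. Math. Sci. \textbf{24} (1988), 849--995.

\bibitem[Sai90]{Sai90}
M.~Saito, \emph{Mixed Hodge modules},
Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

\bibitem[Sai93]{Sai93}
M.~Saito, \emph{On $b$-function, spectrum and rational singularity},
Math. Ann. \textbf{295} (1993), 51--74.

\bibitem[Sai09]{Sai09}
M.~Saito, \emph{On the Hodge filtration of Hodge modules},
Mosc. Math. J. \textbf{9} (2009); arXiv:math/0504177.

\bibitem[Sch14]{Sch14}
C.~Schnell, \emph{An overview of Morihiko Saito's theory of mixed Hodge
modules}, arXiv:1405.3096.

\bibitem[SZ85]{SZ85}
J.~Steenbrink and S.~Zucker, \emph{Variation of mixed Hodge structure.~I},
Invent. Math. \textbf{80} (1985), 489--542.

\bibitem[Zha18]{Zha18}
M.~Zhang, \emph{Hodge filtration and Hodge ideals for $\QQ$-divisors with
weighted homogeneous isolated singularities}, arXiv:1810.06656.

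\end{thebibliography}

\end{document}
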